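\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\openone}

\begin{document}
\title{A sharp frequency--dissipation law for the entanglement advantage in spin-network Quantum Reservoir Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of dissipative spin networks suggest that entanglement improves the memory of a quantum reservoir when the input frequency $f$ exceeds the dissipation rate $\Gamma$. We prove a quantitative form of this criterion for readouts with finitely many measurements. For a random telegraph input, we compare the best reservoir with the best reservoir that never becomes entangled, optimizing over all time-independent Hamiltonians, measurements and decoders. At any fixed number of spins and measurements, the total memory capacities of their hidden spins differ by a factor of order $1+f/\Gamma$. An unentangled reservoir needs of order $f/\Gamma$ measurements to match what two entangled Ising spins achieve with one. The reason is that the input qubit can remove entropy from the network much faster than $\Gamma$ only by becoming entangled with it. For weakly coupled Ising networks, the bound at each delay is independent of the number of spins.
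\end{abstract}
\maketitle

\section{Introduction}

A machine that acts on a time series must keep a record of the past while new data arrive. Reservoir computing leaves this job to a fixed dynamical system and trains only the readout \cite{maass,jaeger}. In the spin-network form of quantum reservoir computing (QRC), one qubit is repeatedly prepared in a state that encodes the signal, and its interactions write the signal into the other, hidden, spins \cite{fujii}.

Noise restricts what such a device can remember. A contractive unital reservoir relaxes to the maximally mixed state and stores nothing \cite{ortega}; see also Refs.~\cite{kobayashi,xiong}. Baumann, Stein and Linnhoff-Popien bounded the memory depth of any noisy reservoir in terms of the entropy that fresh qubits can remove per step \cite{baumann}. These results make no distinction between entangled and unentangled reservoirs.

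The evidence on that distinction is numerical. G\"otting, Lohof and Gies linked entanglement to memory in networks of three and four spins \cite{gotting}. Kora \emph{et al.} found in four-spin simulations that the benefit appears for rapidly varying signals, and proposed that the input must vary within the dissipation time $1/\Gamma$ \cite{kora}. Later studies added measurement noise \cite{korasimon} and distributed inputs \cite{askari}, while wide reservoirs were seen to remember well with little entanglement \cite{sakai}. Such simulations change the entanglement by changing the couplings. They leave open whether some other unentangled network would do equally well, and Ref.~\cite{korasimon} explicitly defers the separation of coupling from quantumness.

Here we bound the memory of \emph{every} unentangled network with this injection scheme and dissipation, and show that Ising networks attain the bound up to a constant factor. For telegraph inputs and finite measurement budgets, this turns the criterion of Ref.~\cite{kora} into a theorem and gives the size of the advantage. The main new ingredient is an inequality between negativity and non-unitality. Qualitative links between purity, reduced dynamics and system--environment entanglement are known in other settings \cite{bose,roszak,lin}. We know of no earlier proof that reservoir memory requires entanglement.

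Section~\ref{meth} defines the model, Sec.~\ref{res} states and discusses the results, and Sec.~\ref{conc} concludes. The proofs are in the Appendix.

\section{Model and Methodology}\label{meth}
\subsection{Physical System}

The reservoir has $N\ge2$ spins with Pauli operators $X_j,Y_j,Z_j$. It evolves by $\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D\rho$, where
\begin{equation}\label{diss}
\mathcal D\rho=\frac\Gamma2\sum_{j=1}^N\left(X_j\rho X_j+Y_j\rho Y_j-2\rho\right).
\end{equation}
This is the dissipator of Ref.~\cite{kora}, in which every spin is raised and lowered at rate $\Gamma$. Unless stated otherwise, $H$ is an arbitrary time-independent Hamiltonian. An \emph{Ising network} has
\begin{equation}
H=\sum_{i<j}J_{ij}X_iX_j+h\sum_iZ_i .
\end{equation}
We call it \emph{weakly coupled} if $g=\max_i\sum_j|J_{ij}|$ satisfies $g\Delta t\le\pi/8$, where $\Delta t$ is the injection period. We put $\gamma=\Gamma\Delta t$ and assume $0<\gamma\le1/4$.

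\subsection{Input and Training}

At step $k$, spin 1 is reset to $\sqrt{1-s_k}|0\rangle+\sqrt{s_k}|1\rangle$, whose projector we denote by $\psi_{s_k}$. The hidden spins have dimension $d=2^{N-1}$ and maximally mixed state $\omega=\one/d$. Their state just before each injection obeys
\begin{equation}
\sigma_{k+1}=\Phi_{s_k}(\sigma_k),\qquad
\Phi_s(\sigma)=\Tr_1e^{\Delta t\mathcal L}(\psi_s\otimes\sigma).
\end{equation}
The jump operators generate all Pauli strings, so $e^{\Delta t\mathcal L}$ has a positive definite Choi matrix. The maps $\Phi_s$ are therefore uniform strict contractions in trace distance, and $\sigma_k$ is a continuous function of the input history. We work in this stationary regime.

The input has a tunable frequency $f$. At each step it is redrawn with probability $\nu=f\Delta t\in(0,1]$ and otherwise keeps its value. A \emph{binary} (random telegraph) input is drawn fairly from $\{0,1\}$, and a \emph{uniform} input from $[0,1]$. The uniform input with $\nu=1$ is the random sequence of Ref.~\cite{kora}. With $z_k=1-2s_k$ and $\lambda=1-\nu$, the autocorrelation of $z_k$ at lag $\tau$ is $\lambda^\tau$.

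The readout at step 0 uses $R$ copies of the reservoir, all driven by the same history, as in the restart protocol \cite{mujal}. We allow any joint measurement of $\sigma_0^{\otimes R}$, chosen with knowledge of $z_0$, and any function of $z_0$ and the record $M$. This includes time multiplexing of all $N$ spins followed by linear regression, with $R$ the total number of shots.

The memory capacity $C^\tau$ is the supremum of the squared correlation between the output and $z_{-\tau}$. The present input alone gives $\lambda^{2\tau}$, so the reservoir's own contribution is the \emph{gain}
\begin{equation}
G^\tau=C^\tau-\lambda^{2\tau},\qquad G=\sum_{\tau\ge1}G^\tau .
\end{equation}
We also use the total capacity $C_{\rm hid}$ of the hidden spins. It is the sum over $\tau\ge1$ of the best squared correlations when neither measurement nor decoder has access to $z_0$. As in Ref.~\cite{kora}, multiplying a total capacity by the frequency, here $\nu$, counts remembered temporal features.

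\subsection{Entanglement}

We measure entanglement between spin 1 and the rest by the negativity $\mathfrak n(\rho)=(\|\rho^{T_1}\|_1-1)/2$ \cite{vidal}. A reservoir is \emph{unentangled} if, with probability one, $\mathfrak n$ vanishes at all times, including those between injections. This covers every reservoir that stays separable, and every reservoir whose bipartition-averaged logarithmic negativity vanishes.

Our bounds involve only
\begin{equation}
\N=\max_{s}\max_{0\le t\le\Delta t}\mathfrak n\big(e^{t\mathcal L}(\psi_s\otimes\omega)\big),
\end{equation}
where $s$ runs over the possible inputs. This is at most the peak negativity in stationary operation. Indeed, every binary history lies in the support of the input process. The average of $\sigma_0$ over independent fair bits is the fixed point of the unital channel $(\Phi_0+\Phi_1)/2$, which is $\omega$. The claim follows from the convexity of $\mathfrak n$. In particular, unentangled reservoirs have $\N=0$.

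\section{Results and Discussion}\label{res}

We begin with what entanglement does in a single step. The ability of the input qubit to purify the hidden spins is measured by
\begin{equation}
W_s=\Phi_s(\one)-\one,\qquad \varepsilon=\max_s\|W_s\| ,
\end{equation}
where $\|\cdot\|$ is the operator norm. One step lowers the entropy of any hidden state by at most $\ln(1+\varepsilon)$, which is the entropy budget of Ref.~\cite{baumann} applied to $\Phi_s$. In general $\varepsilon$ can be of order one. Below, $A_N$ denotes a finite constant that depends only on $N$ and may change from line to line.

\begin{theorem}\label{t1}
For binary input and any Hamiltonian, or uniform input and any Ising network,
\begin{equation}\label{eps}
\varepsilon\le A_N(\gamma+\N).
\end{equation}
For a weakly coupled Ising network with binary input, $\varepsilon\le3.5\,\gamma+2^N\N$. With uniform input this bound is multiplied by $\sqrt2$.
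\end{theorem}

The proof also applies at $\Gamma=0$. A unitary reservoir that starts in $\omega$ and never becomes entangled thus has $\varepsilon=0$, stays in $\omega$, and remembers nothing at any frequency. This agrees with the frequency-independent advantage seen for unitary reservoirs in Ref.~\cite{kora}.

With dissipation, an unentangled reservoir can remove entropy, but only at a rate of order $\Gamma$. A changing input keeps making the stored record obsolete, so memory depends on how this rate compares with $f$.

\begin{theorem}\label{t2}
For binary input, any Hamiltonian, and all $R$ and $\tau$,
\begin{align}
G^\tau&\le21\,R\,\varepsilon^2/\nu^2,\label{delay}\\
\max\{\nu G,\nu C_{\rm hid}\}&\le A_NR\,\min\Big\{1,\frac{(\gamma+\N)^2}{\gamma\nu}\Big\}.\label{total}
\end{align}
For uniform input, $G^\tau\le32R\varepsilon/\nu$.
\end{theorem}

For example, an unentangled, weakly coupled Ising network with binary input satisfies
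\begin{equation}\label{free}
G^\tau\le260\,R\,(\Gamma/f)^2
\end{equation}
at every delay, whatever its size, field and geometry.

Nonlinear tasks are limited too. Consider any target in $[-1,1]$ that depends on $z_{-n},\dots,z_0$. The reservoir lowers the mean squared error of the best memoryless estimate by at most $4nR\varepsilon^2/\nu$ for binary input, and by at most $2nR\varepsilon$ for uniform input.

The binary bounds have the right order, which gives our main result. We write $\asymp$ for equality up to factors that depend only on $N$, and in part (a) also on $R$.

\begin{theorem}\label{t3}
Let the input be binary.

(a) The supremum of $\nu C_{\rm hid}$ is $\asymp1$ over all reservoirs and $\asymp\min\{1,\Gamma/f\}$ over unentangled ones. The entanglement advantage is therefore
\begin{equation}\label{law}
\frac{\sup_{\rm all}C_{\rm hid}}{\sup_{\rm unentangled}C_{\rm hid}}\asymp1+\frac f\Gamma .
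\end{equation}
For $f\ge\Gamma$ the same statements hold for the gain $G$.

(b) For $1\le R\le f/\Gamma$, the supremum of $\nu G$ over unentangled reservoirs is $\asymp R\Gamma/f$.

(c) Let $R=1$, $\tau=\lceil1/\nu\rceil$, $\N_0\ge0$ and $\gamma+\N_0\le\nu$. The supremum of $G^\tau$ over reservoirs with $\N\le\N_0$ is $\asymp(\gamma+\N_0)^2/\nu^2$.

All lower bounds are attained by weakly coupled Ising networks with a single bond, any field $h\ge1/\Delta t$, and linear regression on $Z$ measurements.
\end{theorem}

Part (a) places the crossover at $f\sim\Gamma$. Below it, entanglement is worth at most a constant factor in $C_{\rm hid}$. Above it, the advantage grows linearly, and no choice of couplings removes it. Part (b) prices the advantage in measurements: of order $f/\Gamma$ copies of an unentangled reservoir are necessary and sufficient to match, up to a constant, one copy of an entangled pair. Part (c) says how much entanglement is needed. For $f\gg\Gamma$, a gain of order one at a delay of one correlation time requires $\N$ of order $f\Delta t$, and that much suffices. A slow signal thus needs far less than maximal entanglement.

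The advantage also shows in the full capacity $\sum_{\tau\ge0}C^\tau$. For independent bits, Eq.~(\ref{total}) limits it to $1+A_NR\gamma$ without entanglement. If instead $e^{-iH\Delta t}$ is a cyclic shift of the spins, then $Z_{\tau+1}$ equals $z_{-\tau}$ for every $\tau<N$ with probability at least $e^{-N^2\gamma}$. As $\gamma\to0$, this reservoir remembers $N$ features, and every unentangled one remembers only the present input.

Our last bound makes no assumption about the signal. It therefore covers the sums of sinusoids used in Ref.~\cite{kora}.

\begin{theorem}\label{t4}
Let a weakly coupled Ising network have $\N=0$, with the maximum taken over $s\in[0,1]$. Then, for every $N$ and every input history,
\begin{equation}
\ln d-S(\sigma_k)\le3\ln(1/\gamma)+13 .
\end{equation}
By the Holevo bound, each copy of the hidden spins holds at most this many nats about the input.
\end{theorem}

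Two hypotheses of Theorem~\ref{t3} deserve comment. First, $R$ must be finite. With exact expectation values, the unentangled pair constructed in the Appendix has $\nu G$ of order at least one for all $f\ge\Gamma$, because its faint signal can be amplified at no cost. Equation~(\ref{law}) therefore does not describe the exact-expectation curves of Ref.~\cite{kora}. It concerns the finite-measurement setting of Ref.~\cite{korasimon}, where entangled reservoirs were observed to tolerate statistical noise better.

Second, $H$ must be time-independent. At $\Gamma=0$, three controlled-NOT pulses swap a binary input into a hidden spin without creating entanglement at any moment.

\section{Conclusions and Outlook}\label{conc}

We have shown that, under a fixed Hamiltonian, an input qubit that stays unentangled removes entropy from the network at a rate of order $\Gamma$ at most. For telegraph signals and a fixed measurement budget, this fixes the entanglement advantage at order $1+f/\Gamma$. It also determines the number of measurements that can replace entanglement, and the amount of entanglement that a given frequency requires.

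Three limitations remain. For unrestricted Hamiltonians our constants grow extremely fast with $N$; the one in Eq.~(\ref{eps}) is $\exp[O(8^N)]$. They establish the scaling law, while size-independent constants are available only in Eq.~(\ref{free}) and the other weak-coupling bounds. For uniform inputs we prove the ceiling $G^\tau=O(R\Gamma/f)$ on unentangled Ising networks, but not its optimality. For smooth signals we have only Theorem~\ref{t4}, and a sharp law for them is open.

\section{Appendix}

Entropies are in nats, and $D(\sigma)=D(\sigma\|\omega)=\ln d-S(\sigma)$. We use the unravelling of Eq.~(\ref{diss}) in which each of the $2N$ operators $X_j,Y_j$ is applied at Poisson rate $\Gamma/2$.

\subsection{Negativity and Non-Unitality}

We prove Theorem~\ref{t1}. Put $U(t)=e^{-iHt}$ and
\begin{align*}
\Omega_s(t)&=e^{t\mathcal L}(\psi_s\otimes\one),&W_s(t)&=\Tr_1\Omega_s-\one,\\
\Pi_s(t)&=U(\psi_s\otimes\one)U^\dagger,&W^0_s(t)&=\Tr_1\Pi_s-\one .
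\end{align*}
The operators $W_s$ and $W_s^0$ are traceless, and $\|W_s-W_s^0\|\le2\|\Omega_s-\Pi_s\|$. Since $e^{t\mathcal L}$ is unital,
\begin{equation}\label{lin}
W_s=(1-2s)W_0+2\sqrt{s(1-s)}\,W_{1/2}.
\end{equation}
Hence $\|W_s\|\le\sqrt2\max\{\|W_0\|,\|W_{1/2}\|\}$, and it suffices to treat $s=0,1/2,1$.

\begin{lemma}\label{l1}
Suppose that at some $t\le\Delta t$ we have $\|\Omega_s-\Pi_s\|\le\eta$ for all $s$. Suppose also that $U(t)=(U_1\otimes U_B)V$, where $U_1$ acts on spin 1, $U_B$ acts on the hidden spins, and $\operatorname{Re}\langle u|V|u\rangle\ge\cos\phi$ for all unit vectors $u$, with $0\le\phi<\pi/4$. Then
\[
\|W_s(t)\|\le\frac{\eta+d\N}{\cos2\phi}
\]
for $s=0,1$. For an Ising network with uniform input this also holds for $s=1/2$.
\end{lemma}

\emph{Proof.} We drop the index $s$. By definition, $\Omega^{T_1}\ge-d\N$. For a qubit, partial transposition is unitarily equivalent to the reduction map \cite{reduction}:
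\[
Y_1\Omega^{T_1}Y_1=\one\otimes(\one+W)-\Omega .
\]
Let $u=U(|\psi\rangle\otimes v)$ with $\|v\|=1$. Then $\Pi u=u$, so $\langle u|\Omega|u\rangle\ge1-\eta$ and
\begin{equation}\label{test}
\langle u|\one\otimes W|u\rangle\ge-\eta-d\N .
\end{equation}
Write $V(|\psi\rangle\otimes v)=|\psi\rangle\otimes K_0v+|\psi^\perp\rangle\otimes K_1v$. The hypothesis gives $\|K_0v\|\ge\cos\phi$ for every unit $v$, so $K_0$ is invertible.

Let $-w_-\le0\le w_+$ be the extreme eigenvalues of $W$. Choose $v$ so that $U_BK_0v$ is an eigenvector for $-w_-$. Then Eq.~(\ref{test}) yields
\[
w_-\cos^2\phi-w_+\sin^2\phi\le\eta+d\N .
\]
This proves the bound whenever $w_-\ge w_+$. Since $W_1=-W_0$, that condition holds for one of $s=0,1$, and the two operators have equal norms. In an Ising network, conjugation by $\prod_jZ_j$ commutes with $\mathcal L$ and reverses $X_1$. The spectrum of $W_{1/2}$ is then symmetric, so $w_-=w_+$. $\square$

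\emph{Weak coupling.} Let $V$ be the propagator in the interaction picture of the bonds at spin 1. It moves unit vectors at speed at most $g$, so we may take $\phi=\pi/8$.

We bound $\eta$ by a Lieb--Robinson argument \cite{lr}. Put $O(t)=2\Pi_s(t)-\one$. Let $c_j(t)$ be the largest value of $\|[P,O(t)]\|$ over Pauli operators $P$ on spin $j$ along any axis. Passing to the interaction picture of the bonds at spin $j$ gives
\[
c_j(t)\le2\delta_{j1}+2\sum_k|J_{jk}|\int_0^t(c_j+c_k)\,dt' .
\]
Summing over $j$ and applying Gr\"onwall's inequality gives $\sum_jc_j\le2e^{4gt}$. Therefore $\|\mathcal D\Pi_s(t)\|\le\Gamma e^{4gt}$. The map $e^{t\mathcal L}$ contracts the operator norm, so Duhamel's formula gives
\begin{equation}\label{eta}
\|\Omega_s-\Pi_s\|\le\int_0^{\Delta t}\|\mathcal D\Pi_s\|\,dt\le\frac{e^{\pi/2}-1}{\pi/2}\,\gamma\le2.43\,\gamma .
\end{equation}
Lemma~\ref{l1} now gives $\|W_s\|\le\sqrt2(2.43\gamma+d\N)\le3.5\gamma+2^N\N$.

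\emph{Arbitrary coupling.} With probability $e^{-N\Gamma t}$ no jump occurs, and every jump history produces an operator between $0$ and $\one$. We may therefore take $\eta=N\gamma$.

For an integer $K$, let $T_K$ be the set of $t\in[0,\Delta t]$ at which every eigenphase of $U(t)$ is within $2\pi/K$ of zero. Its length satisfies
\begin{equation}\label{rec}
|T_K|\ge K^{-2^N}\Delta t .
\end{equation}
To see this, cover the torus of eigenphases by $K^{2^N}$ closed boxes of side $2\pi/K$. The trajectory spends at least the stated time in one of them. Subtracting the first visit time from all visit times gives a subset of $T_K$.

For $t\in T_{12}$, Lemma~\ref{l1} applies with $V=U(t)$ and $\phi=\pi/6$. It gives $\|W^0_s(t)\|\le4N\gamma+2d\N$.

We now use the Tur\'an--Nazarov inequality \cite{nazarov}. If $p(t)=\sum_{k=1}^nc_ke^{i\mu_kt}$ with real $\mu_k$, and $T$ is a subset of positive measure of an interval $I$, then
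\[
\sup_I|p|\le\left(A|I|/|T|\right)^{n-1}\sup_T|p| ,
\]
where $A$ is an absolute constant. Each expectation value $\langle v|W_s^0(t)|v\rangle$ has this form with $n\le4^N$. Consequently
\begin{equation}\label{w0}
\|W^0_s(\Delta t)\|\le\big(A\,12^{2^N}\big)^{4^N}(4N\gamma+2d\N).
\end{equation}
Adding $\|W_s-W_s^0\|\le2N\gamma$ proves Eq.~(\ref{eps}). $\square$

\subsection{From Entropy to Memory Capacity}

We prove Theorem~\ref{t2}. Let
\[
S_j=\E\,S\big(\E[\sigma_0^{\otimes R}\,|\,z_{-j},\dots,z_0]\big),\qquad j\ge0,
\]
and $S_{-1}=S(\E\sigma_0^{\otimes R})$. By concavity this sequence is non-increasing, and its total decrease is at most $\chi=R\,\E D(\sigma_0)$. Put $w=\E\Tr(\sigma_0W_{s_{-1}})$, so that $w\le\varepsilon$.

\emph{Information per step.} Data processing for the pair $(\rho,\one)$ gives the entropy-gain inequality \cite{holevo}
\[
S(\Lambda\rho)\ge S(\rho)-\Tr[\Lambda(\rho)\ln\Lambda(\one)] .
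\]
For $\Lambda=\Phi_s^{\otimes R}$, the operator $\ln\Lambda(\one)$ is at most the sum of $W_s$ over the copies. By the Markov property, the conditional state in $S_j$ is, for $j\ge1$, the image under $\Phi_{s_{-1}}^{\otimes R}$ of $\E[\sigma_{-1}^{\otimes R}|z_{-j},\dots,z_{-1}]$. Stationarity then gives
\begin{equation}\label{inc}
S_{j-1}-S_j\le Rw\qquad(j\ge1).
\end{equation}

For binary input, $w$ is smaller still. The argument compares information on the previous and the present input, as in the thermodynamics of prediction \cite{still}. Take $R=1$ and put $m=\E[z_{-1}\sigma_0]$. Since $W_s=(1-2s)W_0$, we have $w\le\varepsilon\|m\|_1$. With probability $\nu$ the input $z_0$ is drawn afresh, so concavity gives $S_0\ge\lambda S_1+\nu S_{-1}$. Equation~(\ref{inc}) and Pinsker's inequality now give
\[
\varepsilon\|m\|_1\ge w\ge\nu(S_{-1}-S_1)\ge\tfrac\nu2\|m\|_1^2 .
\]
Hence $\|m\|_1\le2\varepsilon/\nu$ and
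\begin{equation}\label{w}
w\le2\varepsilon^2/\nu .
\end{equation}
The quantity $w$ does not depend on $R$.

\emph{Capacity.} Let $\xi_\tau=z_{-\tau}-\lambda^\tau z_0$, and let $\|\cdot\|_2$ denote the root mean square. The input is reversible, so $\E[\xi_\tau|z_0]=0$. The best decoder is a conditional expectation, and therefore
\[
G^\tau\Var z=\sup_M\|\E[\xi_\tau|M,z_0]\|_2^2 .
\]
Put $L=\lceil1/\nu\rceil$, $j'=\max\{j-L,0\}$ and $\zeta_j=z_{-j}-\lambda^{j-j'}z_{-j'}$. Telescoping gives
\[
\xi_\tau=\sum_{0\le i<\tau/L}\lambda^{iL}\zeta_{\tau-iL}.
\]
The variable $\zeta_j$ is the deviation of $z_{-j}\in[-1,1]$ from its mean given $z_{-j'},\dots,z_0$. Under the same conditioning, the Holevo bound limits the mutual information between $z_{-j}$ and $M$ to $I_j=S_{j'}-S_j$. Pinsker's and Jensen's inequalities then give $\|\E[\zeta_j|M,z_0]\|_2^2\le2I_j$. Using $\lambda^L\le1/e$ and the triangle and Cauchy--Schwarz inequalities,
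\[
G^\tau\Var z\le\frac2{1-1/e}\sum_{0\le i<\tau/L}e^{-i}I_{\tau-iL}.
\]
Now $I_j\le LRw$, $\sum_jI_j\le L\chi$ and $L\le2/\nu$. Thus
\begin{equation}\label{cap}
G^\tau\Var z\le10.5\,Rw/\nu,\qquad G\Var z\le10.5\,\chi/\nu .
\end{equation}
For binary input $\Var z=1$, and Eq.~(\ref{w}) proves Eq.~(\ref{delay}). For uniform input, use $\Var z=1/3$ and $w\le\varepsilon$.

For a target in $[-1,1]$ that depends on $z_{-n},\dots,z_0$, the same Pinsker step bounds the reduction of the mean squared error by $2(S_0-S_n)\le2nRw$. This is the claim about nonlinear tasks.

For binary input and a measurement independent of $z_0$, we have $\|\E[z_0|M]\|_2^2\le2\chi$. It follows that $\|\E[z_{-\tau}|M]\|_2^2\le4\lambda^{2\tau}\chi+2G^\tau$, and so $C_{\rm hid}\le25\chi/\nu$. The first entry of the minimum in Eq.~(\ref{total}) follows from $\chi\le R\ln d$. The second needs the following lemma.

\begin{lemma}\label{l2}
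There is $c_N>0$ such that, if $N\gamma\le1$ and $\|W_s^0(\Delta t)\|\le1/2$, then
\[
D(\Phi_s\sigma\|\Phi_s\omega)\le(1-c_N\gamma)D(\sigma)\quad\text{for all }\sigma .
\]
\end{lemma}

\emph{Proof.} On the compact set of channels with $\Lambda\omega\ge\omega/4$, define
\[
\kappa(\Lambda)=\sup_{\sigma\ne\omega}\frac{D(\Lambda\sigma\|\Lambda\omega)}{D(\sigma)} .
\]
Write $\sigma=\omega+rQ$, with $Q$ traceless and of unit Hilbert--Schmidt norm. After division by $r^2$, numerator and denominator extend continuously to $r=0$ by Taylor's theorem. The denominator is positive by Pinsker's inequality. The ratio is thus continuous on a compact set of triples $(\Lambda,r,Q)$, so $\kappa$ is uniformly continuous.

Let $\mathcal P$ be the channel that does nothing with probability $1/2$, and otherwise applies a uniformly chosen $X_j$ or $Y_j$ with $j\ge2$. For $\mathcal P$ the ratio is below one at $r>0$, by strict concavity of the entropy. It is also below one at $r=0$, because $\mathcal P$ strictly shrinks every non-identity Pauli string. Hence $\kappa_0=\kappa(\mathcal P)<1$. Let $\Phi_s^0$ be the channel without jumps. Then $\Phi^0_s\mathcal P\omega\ge\omega/2$, and data processing gives $\kappa(\Phi_s^0\mathcal P)\le\kappa_0$.

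Consider the event that exactly one jump occurs during the step, on a hidden spin and at a time in $T_K$. Its probability is $q=(N-1)\Gamma|T_K|e^{-N\gamma}$. This is at most the no-jump probability $e^{-N\gamma}$, and by Eq.~(\ref{rec}) it is at least $\gamma K^{-2^N}/e$. Combining this event with an equal weight of the no-jump event, we can write
\[
\Phi_s=2q\Phi'+(1-2q)\Phi''
\]
with channels $\Phi'$ and $\Phi''$.

A jump $P$ at time $t$ gives the propagator $U(\Delta t)U(t)^\dagger PU(t)$. For $t\in T_K$ this is within $4\pi/K$ of $U(\Delta t)P$. Thus $\Phi'$ is within $8\pi/K$ of $\Phi^0_s\mathcal P$ in diamond norm. Choose $K$, depending only on $N$, so large that $\kappa(\Phi')\le(1+\kappa_0)/2$. Joint convexity and data processing then give the contraction factor $1-q(1-\kappa_0)$. $\square$

Under the hypotheses of Lemma~\ref{l2},
\begin{align*}
D(\sigma_0)&=D(\sigma_0\|\Phi_{s_{-1}}\omega)+\Tr[\sigma_0\ln(\one+W_{s_{-1}})]\\
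&\le(1-c_N\gamma)D(\sigma_{-1})+\Tr(\sigma_0W_{s_{-1}}).
\end{align*}
Averaging gives $\chi\le Rw/(c_N\gamma)$. Equations~(\ref{eps}), (\ref{w}) and (\ref{cap}) then prove Eq.~(\ref{total}).

If those hypotheses fail, Eq.~(\ref{w0}) shows that $\gamma+\N$ exceeds a positive constant depending only on $N$. So does $(\gamma+\N)^2/(\gamma\nu)\ge\gamma+\N$, and the first entry of the minimum suffices. $\square$

\subsection{Networks That Attain the Bounds}

The upper bounds in Theorem~\ref{t3} follow from Theorems~\ref{t1} and \ref{t2}. For the lower bounds, keep only $J_{12}=J$ and put $\theta=J\Delta t$. The other spins remain maximally mixed and uncorrelated. Assume $h\Delta t\ge1$ and $\theta^2\le\max\{\gamma,\nu\}/8$, so that the network is weakly coupled.

\emph{Exact evolution.} Start from $(\one+zZ_1)(\one+rZ_2)/4$ with $z=\pm1$. The Hamiltonian acts as $2hZ+JX$ on the block spanned by $|00\rangle,|11\rangle$, and as $JX$ on the block spanned by $|01\rangle,|10\rangle$. The Pauli operators of both blocks decay at rate $2\Gamma$, and $Z_1Z_2$ decays at rate $4\Gamma$. With $\mu=e^{-2\Gamma t}$, the two blocks of the state are
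\[
\tfrac14\big[(1\pm\mu^2zr)\one+\mu(z\pm r)\,\mathbf n_\pm\cdot(X,Y,Z)\big].
\]
The unit vectors $\mathbf n_+$ and $\mathbf n_-$ have third components $1-2b$ and $1-2a$, where
\[
a=\sin^2Jt,\qquad b=\frac{J^2\sin^2(t\sqrt{4h^2+J^2})}{4h^2+J^2}.
\]
Both $a$ and $b$ are at most $J^2t^2$. Spin 2 stays diagonal, and one step maps $r$ to $\alpha r+\beta z$, with
\[
\alpha=e^{-2\gamma}(1-a-b),\qquad\beta=e^{-2\gamma}(a-b)
\]
evaluated at $t=\Delta t$. At that time $a\ge0.95\,\theta^2$ and $b\le\theta^2/4$. Therefore
\[
0.4\,\theta^2\le\beta\le\theta^2,\qquad e^{-2(\gamma+\theta^2)}\le\alpha\le e^{-2\gamma},
\]
and $1-\alpha\lambda\le4\max\{\gamma,\nu\}$. In stationary operation,
\[
r=\beta\sum_{j\ge1}\alpha^{j-1}z_{-j}.
\]

\emph{Entanglement.} Partial transposition exchanges the off-diagonal entries of the two blocks. The result is positive exactly when
\begin{multline*}
4\mu^2\big|(z-r)^2a(1-a)-(z+r)^2b(1-b)\big|\\
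\le(1-\mu^2)(1-\mu^2r^2).
\end{multline*}
If $\theta^2\le\gamma/3$, then $|r|\le\beta/(1-\alpha)\le1/2$. The left side is then at most $9\mu^2J^2t^2$, and the right side is at least $3\mu^2\Gamma t$. The inequality holds for all $t\le\Delta t$, so the state is always separable \cite{ppt}.

For general $\theta$ and $r=0$, the partial transpose has at most one negative eigenvalue. Its modulus is at most $(\sqrt{1+4\theta^2}-1)/4$, so $\N\le\theta^2/2$.

\emph{Memory for $f\ge\Gamma$.} Let $y=\pm1$ be the outcome of measuring $Z_2$ just after the injection; measuring $Z_1$ returns $z_0$. We have $\E[z_{-j}\xi_\tau]=\lambda^{|j-\tau|}-\lambda^{j+\tau}\ge0$. For $\tau\ge1/\nu$, keeping only the terms with $j\ge\tau$ gives
\[
\E[yz_{-\tau}]\ge\E[y\xi_\tau]\ge\frac{\beta\alpha^{\tau-1}(1-\lambda^{2\tau})}{1-\alpha\lambda}\ge\frac{\theta^2\alpha^{\tau-1}}{12\nu}.
\]
Linear regression achieves at least the square of the last expression, both for $G^\tau$ and for the hidden capacity at delay $\tau$. Since $\alpha^{2/\nu}\ge e^{-5}$ and $1-\alpha^2\le4(\gamma+\theta^2)$, summing over $\tau$ gives
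\begin{equation}\label{low}
\min\{G,C_{\rm hid}\}\ge\frac{e^{-5}}{576}\,\frac{\theta^4}{\nu^2(\gamma+\theta^2)}.
\end{equation}
The choice $\theta^2=\nu/8$ gives a bound of order $1/\nu$. The unentangled choice $\theta^2=\gamma/8$ gives a bound of order $\gamma/\nu^2$. This proves (a) for $f\ge\Gamma$.

For (b), take $\theta^2=\gamma/8$ and average $y$ over $R$ copies. The covariances are unchanged, and the variance is at most $\Var r+1/R$, where
\[
\Var r=\frac{\beta^2(1+\alpha\lambda)}{(1-\alpha^2)(1-\alpha\lambda)}\le\frac\gamma{64\nu}.
\]
For $R\le\nu/\gamma$, Eq.~(\ref{low}) thus improves by a factor of at least $R/2$. Letting $R\to\infty$ instead gives the statement about exact expectation values in Sec.~\ref{res}.

For (c), take $\theta^2=(\gamma+\N_0)/8$. If $\N_0\le\gamma$, the network is unentangled. Otherwise $\N\le\theta^2/2\le\N_0$. In both cases $G^\tau\ge e^{-5}\theta^4/(144\nu^2)$ at $\tau=\lceil1/\nu\rceil$.

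\emph{Memory for $f<\Gamma$.} Take $\theta^2=\gamma/8$ again. Since $|j-\tau|\le j+\tau-2$,
\[
\E[yz_{-\tau}]\ge\frac{\beta\lambda^{\tau-1}}{1-\alpha\lambda}\ge\frac{\lambda^{\tau-1}}{80}.
\]
This unentangled network has $C_{\rm hid}\ge1/(12800\,\nu)$, which completes (a). $\square$

\subsection{Arbitrary Input Signals}

We prove Theorem~\ref{t4}. The first step is the familiar growth of entropy under local noise \cite{aharonov}, adapted to Eq.~(\ref{diss}). With $\mathcal E_P\rho=(\rho+P\rho P)/2$, we have $\mathcal D=\Gamma\sum_P(\mathcal E_P-\mathrm{id})$, where $P$ runs over all $X_j$ and $Y_j$. Concavity gives
\[
\dot S\ge\Gamma\sum_P[S(\mathcal E_P\rho)-S(\rho)] .
\]
The uncertainty relation with quantum side information \cite{berta} states that
\[
S(\mathcal E_{X_j}\rho)+S(\mathcal E_{Y_j}\rho)-2S(\rho)\ge\ln2-S(j|\text{rest}).
\]
Strong subadditivity gives $\sum_jS(j|\text{rest})\le S(\rho)$. Hence $N\ln2-S$ decays at least at rate $\Gamma$. For $\rho=e^{\Delta t\mathcal L}(\psi_s\otimes\sigma)$ this implies
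\[
\ln d-S(\rho)\le e^{-\gamma}D(\sigma).
\]

Compare $\rho$ with the state $\rho_*=[(1-\gamma)\Pi_s+\gamma(\one-\Pi_s)]/d$ at $t=\Delta t$. Along the evolution, $\frac{d}{dt}\Tr(\rho\Pi_s)=\Tr(\rho\,\mathcal D\Pi_s)$. Equation~(\ref{eta}) therefore gives $\Tr[\rho(\one-\Pi_s)]\le2.43\gamma$, and
\[
D(\rho\|\rho_*)\le e^{-\gamma}D(\sigma)+2.43\,\gamma\ln\frac1\gamma-\ln(1-\gamma).
\]
Next, $\Tr_1\rho_*=[\one+(1-2\gamma)W_s^0]/d$. Theorem~\ref{t1} and Eq.~(\ref{eta}) give $\|W^0_s\|\le9.82\,\gamma$, and $-\ln(1-\gamma)\le1.16\,\gamma$. Tracing out spin 1 and using data processing, we obtain
\begin{align*}
D(\Phi_s\sigma)&\le D(\rho\|\rho_*)+\|W_s^0\|\\
&\le e^{-\gamma}D(\sigma)+\gamma\,[2.43\ln(1/\gamma)+11].
\end{align*}
Iterating, with $1-e^{-\gamma}\ge7\gamma/8$, gives $D(\sigma_k)\le3\ln(1/\gamma)+13$. $\square$

\end{document}
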